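\documentclass{svjour3}
\usepackage{amsmath,amsfonts}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title{Response functions of the two-dimensional Fermi superfluid: analytic solution of dynamical BCS theory and sharp bounds on its collective mode}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Analytic solution of dynamical BCS theory in two dimensions}
\institute{}
\maketitle

\begin{abstract}
Bragg spectroscopy gives access to the density and spin response of two-dimensional (2D) Fermi superfluids, and dynamical BCS theory is the standard tool for interpreting such spectra. Away from limiting cases, its predictions have been obtained numerically. In this paper we treat the theory analytically, for zero-range attraction and for all momenta, frequencies and interaction strengths. We express both response functions through one-dimensional hyperelliptic integrals. We prove that the density response has exactly one undamped mode, and that its spectral weight never vanishes. We then show that the energy of this mode always differs from the free molecule energy $\hbar^2q^2/4m$ by less than twice the Fermi energy, and that this constant is optimal on both sides. At weak coupling we obtain the distance of the mode from the pair-breaking edge and find a non-monotonic dispersion. Finally, we identify the debated peak of the spin response as a logarithmic divergence, at which the density response stays finite.
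\keywords{cold atoms, dynamical structure factors, dynamical BCS theory, collective modes, BEC-BCS crossover}
\end{abstract}

\section{Introduction}
\label{intro}

Two atoms confined to a plane form a bound state however weakly they attract each other. A two-dimensional (2D) gas of spin-$1/2$ fermions therefore passes from tightly bound molecules to overlapping Cooper pairs as $\log(k_Fa)$ is increased, $k_F$ being the Fermi momentum and $a$ the scattering length \cite{Randeria}. The density fluctuations along this crossover have been measured by Bragg spectroscopy \cite{Sobirey}.

The simplest theory that contains both the collective mode and the broken pairs is dynamical BCS theory, or random phase approximation \cite{Anderson}. Combescot, Kagan and Stringari \cite{CKS} applied it to the three-dimensional (3D) crossover. Vitali, Shi, Qin and Zhang \cite{Vitali} evaluated the 2D density and spin structure factors numerically, and tested the theory against auxiliary-field quantum Monte Carlo (AFQMC); see also Ref.~\cite{VitaliPRA}. They found a gapless mode which, on the BEC side, follows the free molecule dispersion $e_m(q)=\hbar^2q^2/4m$ at high momentum.

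More has been learned since. Van Loon and S\'a de Melo \cite{VanLoon} expanded the dispersion to fifth order in $q$. They also showed that in 2D a real solution exists below the continuum for every $q$, and they computed it numerically. Zhao et al.\ \cite{Zhao} observed a sharp peak in the spin channel and attributed it to the Higgs mode. Apostoli et al.\ \cite{Apostoli} gave numerical evidence that the peak follows instead the two-quasiparticle density of states. The damped Higgs mode has been studied in Ref.~\cite{Phan}, and the pair distribution functions in Ref.~\cite{Castin}. In 3D, the absorptive parts and the singular frequencies of the continuum are known analytically \cite{Kurkjian,CastinKurkjian}.

To our knowledge, no corresponding formulas are available in 2D at general momentum. Nor has it been established how many undamped modes exist, whether they always couple to the density, or where they lie outside the limiting regimes. The purpose of this paper is to answer these questions. Our main result is that, for every $q>0$ and every interaction strength, the density structure factor below the pair-breaking threshold is a single line:
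\begin{equation}
\label{main}
S(q,\omega)=Z_q\,\delta(\omega-\omega_q),\qquad Z_q>0,\qquad
\left|\hbar\omega_q-\frac{\hbar^2q^2}{4m}\right|<2\varepsilon_F\,.
\end{equation}
The constant $2$ cannot be improved on either side. The molecular picture of Ref.~\cite{Vitali} thus holds, with a uniform error, at all momenta and also in the BCS regime. Above the threshold we give both structure factors in closed form. All our statements concern dynamical BCS theory at zero temperature, in the continuum and thermodynamic limits. We make no claim about the exact many-body spectrum.

In Sec.~\ref{model} we fix the notation and recall the theory. In Sec.~\ref{closed} we derive the closed expressions and discuss the spin peak. Section~\ref{mode} contains the proof of \eqref{main} and the weak coupling limit. We compare with earlier calculations in Sec.~\ref{comp} and conclude in Sec.~\ref{conc}.

\section{Hamiltonian and dynamical BCS theory}
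\label{model}

\subsection{Model and equilibrium state}

We use units $\hbar=2m=1$, so that $e_m(q)=q^2/2$, and we write $\int_k=\int d^2k/(2\pi)^2$. The Hamiltonian is
\begin{equation}
\hat H=\int d\vec r\,\Big[\sum_\sigma\hat\psi^\dagger_\sigma(-\nabla^2-\mu)\hat\psi^{}_\sigma
-g\,\hat\psi^\dagger_\uparrow\hat\psi^\dagger_\downarrow\hat\psi^{}_\downarrow\hat\psi^{}_\uparrow\Big]\,.
\end{equation}
The momentum cutoff is removed at fixed two-body binding energy $\varepsilon_b=8e^{-2\gamma_E}/a^2$, where $\gamma_E$ is Euler's constant. We set $\xi_k=k^2-\mu$ and $E_k=\sqrt{\xi_k^2+\Delta^2}$, with $\Delta>0$. The gap equation is
\begin{equation}
\label{gap}
\int_k\left[\frac1{2E_k}-\frac1{2k^2+\varepsilon_b}\right]=0\,.
\end{equation}
Together with the number equation it gives \cite{Randeria}
\begin{equation}
\label{eos}
\mu=\varepsilon_F-\frac{\varepsilon_b}2,\qquad \Delta^2=2\varepsilon_F\varepsilon_b,\qquad \varepsilon_F=k_F^2=2\pi n\,.
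\end{equation}
We define $\theta_k\in(0,\pi)$ by $\cos\theta_k=\xi_k/E_k$. The Bogoliubov amplitudes are $u_k=\cos(\theta_k/2)$ and $v_k=\sin(\theta_k/2)$.

\subsection{Response functions}

A subscript $\pm$ on a one-particle quantity denotes the momentum $\vec k\pm\vec q/2$. The energy of a broken pair is $\cE=E_++E_-$. With $\alpha=(\theta_+-\theta_-)/2$ and $\beta=(\theta_++\theta_-)/2$, its couplings to the phase, the amplitude and the density are collected in the vectors
\begin{equation}
f=(\cos\alpha,\cos\beta,\sin\beta),\qquad \tilde f=(-\cos\alpha,\cos\beta,\sin\beta)\,.
\end{equation}
We introduce the symmetric $3\times3$ matrix $\Pi$ and the scalar $\Pi_s$:
\begin{equation}
\label{Pi}
\Pi=\int_k\left[\frac{ff^T}{\cE-\omega}+\frac{\tilde f\tilde f^T}{\cE+\omega}-\frac{{\rm diag}(1,1,0)}{E_k}\right],\qquad
\Pi_s=\int_k\frac{2\cE\sin^2\alpha}{\cE^2-\omega^2}\,.
\end{equation}
In terms of the integrals of Refs.~\cite{CKS,Vitali}, taken per unit area, $\Pi_s=I''_s$ and
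\begin{equation}
\Pi=\begin{pmatrix}M&b\\ b^T&I''\end{pmatrix},\qquad
M=\begin{pmatrix}I_{11}&\omega I_{12}\\ \omega I_{12}&I_{22}\end{pmatrix},\qquad
b=\begin{pmatrix}\omega\Delta I'\\ \Delta I\end{pmatrix}.
\end{equation}
The response functions of dynamical BCS theory \cite{CKS,Vitali} then read
\begin{equation}
\label{chi}
-\chi_{nn}=I''-b^TM^{-1}b=\frac{\det\Pi}{\det M},\qquad -\chi_{S_zS_z}=\Pi_s\,.
\end{equation}
The structure factors $S$ and $S_s$ are given by $-\Im\chi(q,\omega+i0^+)/\pi n$. From now on $q>0$.

We will need the products $N_{ab}=2E_+E_-f_af_b$ and $N_s=2E_+E_-\sin^2\alpha$. They are the following polynomials, evaluated at $(e,e';\xi,\xi')=(E_+,E_-;\xi_+,\xi_-)$:
\begin{equation}
\label{N}
\begin{aligned}
N_{11}&=ee'+\xi\xi'+\Delta^2, & N_{22}&=ee'+\xi\xi'-\Delta^2, & N_{12}&=e\xi'+e'\xi,\\
N_{33}&=ee'-\xi\xi'+\Delta^2, & N_{s}&=ee'-\xi\xi'-\Delta^2, & N_{13}&=\Delta(e+e'),\\
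N_{23}&=\Delta(\xi+\xi').
\end{aligned}
\end{equation}
Replacing $f$ by $\tilde f$ amounts to reversing the signs of $e$ and $e'$.

\subsection{Adapted variables}

It is convenient to use
\begin{equation}
w=\frac\omega2,\quad x_0=\frac{q^2}4-\mu,\quad x=\frac{\xi_++\xi_-}2=k^2+x_0,\quad y=\frac{\xi_+-\xi_-}2=\vec k\cdot\vec q\,.
\end{equation}
Counting both signs of the transverse momentum, the measure becomes
\begin{equation}
\label{measure}
\int_k=\frac1{4\pi^2}\int\frac{dx\,dy}{Y},\qquad Y=\sqrt{q^2(x-x_0)-y^2}\,.
\end{equation}
Since $E$ is an even convex function of $\xi$, we have
\begin{equation}
\label{convex}
\cE^2\ge4\Delta^2+4\max(x^2,y^2)\,,
\end{equation}
with equality at $y=0$. The pair-breaking threshold is therefore
\begin{equation}
\label{th}
\omega_{th}(q)=2\sqrt{\Delta^2+\max(x_0,0)^2}\,.
\end{equation}

We also define
\begin{equation}
\cJ[h]=\int_k\frac{\cE}{E_+E_-}\,\frac{h}{\cE^2-\omega^2},\qquad J=\cJ[1],\quad K=\cJ[y^2],\quad \rho=\frac{4y^2}{\cE^2}<1\,.
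\end{equation}
The weight in $\cJ$ is positive for real $\omega^2<\omega_{th}^2$. Let us insert in \eqref{Pi} the identities $E_+-E_-=4xy/\cE$ and $E_+E_-=\frac12(\cE^2-\omega^2)+2w^2-x^2-y^2-\Delta^2$. The term $\frac12(\cE^2-\omega^2)$ produces $\frac12(1/E_++1/E_-)$, which cancels the subtraction $1/E_k$ upon integration. We are left with
\begin{equation}
\label{IJ}
\begin{gathered}
I_{11}=2(w^2J-K),\qquad I_{22}=I_{11}-2\Delta^2J,\\
I_{12}=\cJ[x(1-\rho)],\qquad I'=J,\qquad I=2\cJ[x]\,.
\end{gathered}
\end{equation}

\section{Closed expressions for the response functions}
\label{closed}

\subsection{Reduction to one quadrature}

Let $\omega$ be non-real, and let $N(e,e')$ be any of the polynomials \eqref{N} at $(\xi,\xi')=(\xi_+,\xi_-)$. Since $N$ is affine in $e'$, partial fractions give
\begin{equation}
\label{pf}
\sum_{e=\pm E_+}\frac{N(e,\omega-e)}{E_+[E_-^2-(\omega-e)^2]}
=\frac1{2E_+E_-}\left[\frac{N(E_+,E_-)}{\cE-\omega}+\frac{N(-E_+,-E_-)}{\cE+\omega}\right]+\mathcal R\,,
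\end{equation}
where
\begin{equation}
\mathcal R=\frac1{2E_+E_-}\left[\frac{N(E_+,-E_-)}{E_--E_++\omega}+\frac{N(-E_+,E_-)}{E_--E_+-\omega}\right].
\end{equation}
The first term on the right of \eqref{pf} is the unsubtracted integrand of \eqref{Pi}. The left side no longer contains the square root $E_-$.

We integrate over the disc $|\vec k+\vec q/2|<\Lambda$ and let $\Lambda\to\infty$. The remainder $\mathcal R$ is odd in $\vec k$, so it contributes only through the displacement of the disc. The boundary lies at $k=\Lambda-\frac q2\cos\varphi+O(1/\Lambda)$, with $\varphi$ the angle between $\vec k$ and $\vec q$. There $\mathcal R$ and $kq\cos\varphi\,\mathcal R$ are bounded. For $\cos\varphi\ne0$, the latter tends to $1$ for $N_{33}$ and $N_s$, and to $0$ in the other cases. Hence $\int_k\mathcal R\to-1/4\pi$ for $N_{33}$ and $N_s$, and $\int_k\mathcal R\to0$ otherwise.

On the left of \eqref{pf} we fix $\xi=\xi_+$ and average over the direction $\varphi'$ of $\vec k+\vec q/2$, using $\xi_-=\xi+q^2-2q\sqrt{\xi+\mu}\cos\varphi'$. The bracket in the denominator is $\xi_-^2-z^2$, where $z^2=(\omega-e)^2-\Delta^2$ and $z$ is not real. Since $N$ is affine in $\xi_-$, a second decomposition into partial fractions leaves only the average of $1/(\xi_--z)$. This equals $1/R$, where
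\begin{equation}
R=(\xi+q^2-z)\sqrt{1-\frac{4q^2(\xi+\mu)}{(\xi+q^2-z)^2}}
\end{equation}
with the principal square root. Every element of $\Pi$, and $\Pi_s$, is thus given by
\begin{equation}
\label{quad}
\frac{c_1}{4\pi}+\frac1{8\pi}\int_{-\mu}^\infty\frac{d\xi}{E}\Bigg[\sum_{e=\pm E}\ \sum_{z^2=(\omega-e)^2-\Delta^2}\frac{N(e,\omega-e;\xi,z)}{zR}-2c_2\Bigg],
\end{equation}
where $E=\sqrt{\xi^2+\Delta^2}$. Here $c_1=1$ for $\Pi_{33}$ and $\Pi_s$, $c_2=1$ for $\Pi_{11}$ and $\Pi_{22}$, and these constants vanish otherwise. Equations \eqref{chi} and \eqref{quad} give both response functions through single integrals of algebraic functions.

\subsection{Structure factors in the continuum}

On the shell $\cE=\omega$ we have $E_\pm=w\pm xy/w$, and therefore
\begin{equation}
\label{shell}
(w^2-x^2)(w^2-y^2)=w^2\Delta^2,\qquad \frac{\partial\cE}{\partial y}=\frac{2y(w^2-x^2)}{wE_+E_-}\,.
\end{equation}
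Substituting in \eqref{N}, we find $N_s=2(w^2-\Delta^2-x^2)$ and
\begin{equation}
N_{ab}=\frac{2\gamma_a\gamma_b}{w^2-x^2},\qquad \gamma(x)=\big(w\Delta,\;x\Delta,\;w^2-x^2\big)\,.
\end{equation}
Moreover $Y^2=P(x)/(w^2-x^2)$ and $|y|Y(w^2-x^2)=w\sqrt{Q(x)}$, with the cubic and quintic polynomials
\begin{equation}
\label{PQ}
\begin{split}
P(x)&=w^2\Delta^2-(w^2-x^2)\left[w^2-q^2(x-x_0)\right],\\
Q(x)&=(w^2-\Delta^2-x^2)\,P(x)\,.
\end{split}
\end{equation}
At fixed $x$, $\cE$ increases with $|y|$. The shell thus contains two opposite values of $y$ for each $x$ in $\mathcal D=\{x^2<w^2-\Delta^2,\ P(x)>0\}$. Integrating $\pi\delta(\cE-\omega)$ over $y$ with \eqref{measure}, we obtain
\begin{equation}
\label{ImPi}
\Im\Pi=\frac1{4\pi}\int_{\mathcal D}\frac{\gamma\gamma^T\,dx}{(w^2-x^2)\sqrt{Q(x)}}
\end{equation}
and
\begin{equation}
\label{Ss}
S_s(q,\omega)=\frac1{2\pi\varepsilon_F}\int_{\mathcal D}dx\,\sqrt{\frac{w^2-\Delta^2-x^2}{P(x)}}\,.
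\end{equation}
These formulas hold for all $\omega>\omega_{th}$ other than the finitely many critical values of $\cE(\vec k)$.

By \eqref{ImPi}, $\Im M$ is a Gram matrix of the independent functions $w\Delta$ and $x\Delta$. It is positive definite, so $M$ is invertible at all these frequencies. Let $\psi=(-M^{-1}b,1)$. Then $\Pi\psi=(0,0,-\chi_{nn})$, which implies $-\Im\chi_{nn}=\psi^\dagger(\Im\Pi)\psi$. This gives
\begin{equation}
\label{Sn}
S(q,\omega)=\frac1{2\pi\varepsilon_F}\int_{\mathcal D}dx\,\frac{\left|w^2-x^2+\Delta(w\psi_1+x\psi_2)\right|^2}{(w^2-x^2)\sqrt{Q(x)}}>0\,.
\end{equation}

Since $Q$ has degree five, \eqref{ImPi}--\eqref{Sn} are complete hyperelliptic integrals of genus two. The substitution $x=(\xi+z)/2$ turns $d\xi/(ezR)$ into $\pm i\,dx/2\sqrt Q$, so \eqref{quad} consists of incomplete integrals on the same curve.

As a check, let $\Delta\to0$. Then $P=(w^2-x^2)[q^2(x-x_0)-w^2]$, and \eqref{Ss} becomes
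\begin{equation}
S_s=\frac{k_F}{\pi\varepsilon_Fq}\,\Re\left[\sqrt{1-\nu_-^2}-\sqrt{1-\nu_+^2}\right],\qquad \nu_\pm=\frac{\omega\pm q^2}{2qk_F}\,,
\end{equation}
which is Stern's result for the ideal gas \cite{Stern}.

\subsection{The peak in the spin channel}
\label{spinpeak}

Let us follow $\cE$ along the axis $\vec k\parallel\vec q$. There $Y=0$, so $\cE=2w$ is determined as a function of $x\ge x_0$ by $P=0$. Both factors on the left of the first equation \eqref{shell} are at least $\Delta^2$, which gives $\partial_wP<0$. The slope $d\cE/dx$ thus has the sign of
\begin{equation}
\label{Px}
\partial_xP=2x(w^2-y^2)+q^2(w^2-x^2)\,.
\end{equation}
At $x=x_0$ this equals $2(x_0^3+3\Delta^2x_0+2\mu\Delta^2)$. For $\mu>0$ it is negative exactly when $q$ is below a value $q_0<2\sqrt\mu$.

For $q<q_0$, then, $\cE$ reaches its minimum along the axis at some $x_s>x_0$. We call this minimum $\omega_s(q)$. At $\omega=\omega_s$ the point $x_s$ is a multiple root of $P$. Since $P(w)>0$ and $P(+\infty)=-\infty$, the third root exceeds $w$. Hence $x_s$ is exactly double and $P''(x_s)>0$. Also $x_s^2<w^2-\Delta^2$, because $y\neq0$. Expanding \eqref{Ss} around $x_s$, we find
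\begin{equation}
\label{log}
S_s(q,\omega)=\frac1{2\pi\varepsilon_F}\sqrt{\frac{2(w^2-\Delta^2-x_s^2)}{P''(x_s)}}\;\log\frac{\Delta}{|\omega-\omega_s|}+O(1)\,.
\end{equation}
For small $q$, Eq.~\eqref{Px} gives $x_s=O(q^2)$. Then $y^2=\mu q^2+O(q^4)$, and \eqref{shell} yields
\begin{equation}
\label{ws}
\omega_s=2\Delta+\frac\mu\Delta\,q^2+O(q^4)\,.
\end{equation}
In 3D the same kinematic frequency produces only an angular point \cite{Kurkjian,CastinKurkjian}.

The density response behaves differently. By \eqref{ImPi}, $\Im\Pi$ is a positive multiple of $L\,\gamma(x_s)\gamma(x_s)^T$, with $L=\log(\Delta/|\omega-\omega_s|)$, plus a H\"older continuous part. The Kramers--Kronig transform of the logarithm is a step, so $\Re\Pi$ stays bounded. The divergent part has rank one, and hence $\det\Pi=O(L)$. On the other hand $|\det M|\ge\det\Im M\ge CL$ with $C>0$. By \eqref{chi}, $\chi_{nn}$ remains bounded at $\omega_s$.

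\section{The collective mode}
\label{mode}

\subsection{Uniqueness}

Outside the continuum, poles of $\chi_{nn}$ can only come from zeros of $\det M$. We write $M=D\widehat MD$ with $D={\rm diag}(1,\omega)$. From \eqref{Pi},
\begin{equation}
\label{Mhat}
\widehat M=\int_k\left[\frac{2pp^T}{\cE^2-\omega^2}-\frac{{\rm diag}(1,0)}{E_k}\right]+\frac{I_{22}(0)}{\omega^2}\,{\rm diag}(0,1)\,,
\end{equation}
where $p=(\sqrt\cE\cos\alpha,\ \cos\beta/\sqrt\cE)$. Equation \eqref{IJ} shows that $I_{22}(0)<0$. Therefore $\Im\widehat M$ is definite when $\omega^2$ is not real, and $M$ is invertible. For $\omega^2\le0$, both $I_{11}$ and $I_{22}$ are negative and $\det M=I_{11}I_{22}-\omega^2I_{12}^2>0$. Up to the sign of $\omega$, only the interval $0<\omega<\omega_{th}$ remains.

On this interval $d\widehat M/d\omega$ is positive definite by \eqref{Mhat}. Both eigenvalues of $\widehat M$ thus increase strictly, and both are negative for small $\omega$. We have to count how many reach zero.

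At least one does, by the argument of Ref.~\cite{VanLoon}. At a minimum $\vec k_*$ of $\cE$ we have $\cos\alpha=1$ and $\cE-\omega_{th}=O(|\vec k-\vec k_*|^2)$. In 2D, monotone convergence then gives $I_{11}\to+\infty$ as $\omega\to\omega_{th}$.

To exclude a second zero, we show that $M$ always has a negative direction. If $w\le\Delta$, Eq.~\eqref{IJ} gives
\begin{equation}
\label{I22}
I_{22}\le-2K<0\,.
\end{equation}
If $w>\Delta$, we set $x_m=\sqrt{w^2-\Delta^2}$ and $\lambda=x_m/w<1$. The condition $\omega<\omega_{th}$ means that $x\ge x_0>x_m$. For the vector $\phi=(-\lambda,1)$, Eq.~\eqref{IJ} gives
\begin{equation}
\begin{split}
\tfrac12\phi^TM\phi&=\cJ\left[2x_m^2-2x_mx(1-\rho)-(1+\lambda^2)y^2\right]\\
&<\cJ\left[2x_m^2\rho-(1+\lambda^2)y^2\right]\le(\lambda^2-1)K<0\,,
\end{split}
\end{equation}
where we used $\rho\le y^2/w^2$.

We conclude that $\det M$ has exactly one zero $\omega_q$ in $(0,\omega_{th})$. The zero is simple, so it depends continuously on $q$. In particular there is no second, Higgs-like, bound state at any momentum or coupling. We also obtain a criterion that will be used below:
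\begin{equation}
\label{crit}
\text{for } 0<\omega<\omega_{th}:\qquad \omega<\omega_q\iff M(\omega)\text{ is negative definite}.
\end{equation}
The dimension entered only through the divergence of $I_{11}$. The same proof thus shows that in 3D there is at most one mode below the continuum.

\subsection{Spectral weight}

At $\omega_q$ the matrix $M$ is negative semidefinite, so $I_{22}<I_{11}\le0$. Its null vector is $\phi=(-I_{22},\omega I_{12})$. The residue of \eqref{chi} gives
\begin{equation}
Z_q=\frac{(b^T\phi)^2}{n\,\phi^T(\partial_\omega M)\phi},\qquad b^T\phi=\omega\Delta\left(-JI_{22}+I\,I_{12}\right).
\end{equation}
The denominator is positive, because $\widehat M$ is increasing. It remains to show that the phase and amplitude contributions to $b^T\phi$ cannot cancel.

If $w>\Delta$, then $x>0$ everywhere and both terms are positive. If $w\le\Delta$, we write $I=2(I_{12}+\cJ[x\rho])$. Equation \eqref{convex} implies $|x\rho|\le|y|$. Completing the square and using the Cauchy--Schwarz inequality, we get
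\begin{equation}
I\,I_{12}\ge-\tfrac12\cJ[x\rho]^2\ge-\tfrac12JK\,.
\end{equation}
Since $-JI_{22}\ge2JK$ by \eqref{I22}, we find $b^T\phi\ge\frac32\omega\Delta JK$. Thus $Z_q>0$ in all cases.

\subsection{Lower bound on the dispersion}

Let $\omega=e_m-2\varepsilon_F$, which we may assume positive. By \eqref{convex} and \eqref{eos},
\begin{equation}
\cE-\omega>2x-\omega=2k^2+\varepsilon_b\,,
\end{equation}
so $\omega<\omega_{th}$. Take a real unit vector $\phi$, extended by $\phi_3=0$. Then
\begin{equation}
(f^T\phi)^2+(\tilde f^T\phi)^2=2\phi_1^2\cos^2\alpha+2\phi_2^2\cos^2\beta\le2\,.
\end{equation}
It follows from \eqref{Pi} and the gap equation \eqref{gap} that
\begin{equation}
\phi^TM\phi\le\int_k\left[\frac2{\cE-\omega}-\frac1{E_k}\right]<\int_k\left[\frac2{2k^2+\varepsilon_b}-\frac1{E_k}\right]=0\,.
\end{equation}
By \eqref{crit}, $\omega_q>e_m-2\varepsilon_F$.

\subsection{Upper bound on the dispersion}

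We now choose $\phi=(1,1)$. Using $\cos\alpha+\cos\beta=2u_+u_-$ and dropping the non-negative term containing $\tilde f$, we have
\begin{equation}
\label{Phi}
\tfrac14\phi^TM\phi\ge\Phi(\omega)\equiv\int_k\left[\frac{u_+^2u_-^2}{\cE-\omega}-\frac1{2E_k}\right].
\end{equation}
By \eqref{crit}, $\Phi(\omega)>0$ implies $\omega_q<\omega$.

Let $\omega=e_m+2\varepsilon_F$ and $\eta=2\varepsilon_F/\varepsilon_b$. There is nothing to prove if $\omega\ge\omega_{th}$. This is always the case for $\eta\ge4$, because then $\mu>0$ and $\Delta\le\varepsilon_F$, and \eqref{th} gives $\omega_{th}\le e_m+2\Delta$. We therefore assume $\eta<4$ and $\omega<\omega_{th}$.

The idea is to compare $\Phi$ with an integral that does not depend on $q$. We introduce
\begin{equation}
t_k=E_k+\xi_k,\qquad r_k=E_k-\xi_k,\qquad
W_k=\begin{cases}1/2E_k,&\xi_k\ge0,\\ 1/2\Delta,&\xi_k<0.\end{cases}
\end{equation}
The denominator in \eqref{Phi} is $d=2\xi_k+r_++r_--2\varepsilon_F>0$. For $A>0$ we have the elementary inequalities $A^2/d\ge2A/t-d/t^2$ and $A/t\ge W[1+\log(A/tW)]$. With $A=u_+u_-$ they give
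\begin{equation}
\label{tangent}
\frac{u_+^2u_-^2}{d}\ge2W_k\left[1+\log\frac{u_+u_-}{t_kW_k}\right]-\frac{2\xi_k+r_++r_--2\varepsilon_F}{t_k^2}\,.
\end{equation}

The functions $W_k$, $t_k^{-2}$, $-\log u_k$ and $r_k$ are non-negative, radial and non-increasing, and they vanish at infinity. For two such functions, the Hardy--Littlewood rearrangement inequality \cite[Theorem 3.4]{LiebLoss} gives $\int_kh_1(\vec k)h_2(\vec k+\vec l)\le\int_kh_1(\vec k)h_2(\vec k)$ for every shift $\vec l$. In \eqref{tangent}, the momentum $q$ enters only through such products, and always with a minus sign. The integral of the right side can thus only decrease if we replace $u_\pm$ by $u_k$ and $r_\pm$ by $r_k$. Since $u_k^2=t_k/2E_k$, we obtain
\begin{equation}
\label{two}
\Phi\ge\int_k\left[\frac1{2E_k}-\frac{2E_k-2\varepsilon_F}{t_k^2}\right]-\int_k\frac{\kappa_k\log\kappa_k-\kappa_k+1}{E_k}\,,
\end{equation}
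where $\kappa_k=2E_kW_k$.

We change variable to $s=t_k/\varepsilon_b$, which runs from $1$ to $\infty$. Then $\int_k=(4\pi)^{-1}\int E_k\,ds/s$, $2E_k/t_k=1+\eta/s^2$ and $2\varepsilon_F/t_k=\eta/s$. The first integral in \eqref{two} is
\begin{equation}
\frac1{8\pi}\int_1^\infty\frac{ds}s\left[1-\Big(1+\frac\eta{s^2}\Big)\Big(1+\frac\eta{s^2}-\frac\eta s\Big)\right]=\frac{\eta^2}{96\pi}\,.
\end{equation}
The second integrand vanishes where $\xi_k\ge0$, and so it vanishes identically for $\eta\le1$. For $1<\eta<4$ it is supported on $1\le s\le\sqrt\eta<2$. There $1\le\kappa_k\le(1+\eta)/2\sqrt\eta<5/4$, so its numerator is at most $(\kappa_k-1)^2/2<1/32$. The second integral is then smaller than $(\log2)/128\pi$, which is less than $1/96\pi$.

Hence $\Phi>0$ in both cases, and $\omega_q<e_m+2\varepsilon_F$. This completes the proof of \eqref{main}.

\subsection{Optimality of the bounds}

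The lower bound is approached at large momentum, for every coupling. Take $\omega=e_m-2\varepsilon_F+\delta$ with $0<\delta<\varepsilon_b$. Then $\cE-\omega=B_k+r_++r_-$, with $B_k=2k^2+\varepsilon_b-\delta>0$. From \eqref{Phi} and \eqref{gap},
\begin{equation}
\Phi\ge\int_k\left[\frac1{B_k}-\frac1{B_k+\delta}\right]-\int_k\left[\frac{v_+^2+v_-^2}{B_k}+\frac{r_++r_-}{B_k^2}\right].
\end{equation}
The first integral is positive and independent of $q$. The second is a sum of convolutions of square integrable functions, evaluated at $\pm\vec q/2$, and it vanishes as $q\to\infty$. Since $\delta$ is arbitrary,
\begin{equation}
\label{largeq}
\lim_{q\to\infty}\left[\omega_q-e_m(q)\right]=-2\varepsilon_F\,.
\end{equation}
The limit equals $-\varepsilon_b-2\mu$, as expected for a fast molecule decoupled from the gas.

The upper bound is approached in the BEC limit. Let $\varepsilon_b\to\infty$ at fixed $q$, $\omega$ and $\varepsilon_F$. The weight in $\cJ$ becomes proportional to $(k^2+\varepsilon_b/2)^{-3}$, so that $K/J\simeq q^2\varepsilon_b/4$ and $I_{12}/J\simeq\varepsilon_b$. By \eqref{IJ}, the equation $\det M=0$ reads
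\begin{equation}
\label{disp}
(K-w^2J)\left[K+(\Delta^2-w^2)J\right]=w^2I_{12}^2\,.
\end{equation}
It reduces to the known Bogoliubov form $\omega_q^2=e_m(e_m+4\varepsilon_F)$ \cite{VanLoon}, for which $\omega_q-e_m\to2\varepsilon_F$ when $q/k_F\to\infty$.

\subsection{Weak coupling}

Finally, we fix $0<q<2k_F$ and let $\Delta\to0$, setting $\varepsilon_F=1$ for the moment. Now $w<\Delta$. The circles $\xi_\pm=0$ cross transversally at the two points $x=y=0$, where $Y=Y_0=q\sqrt{-x_0}$. We estimate the three integrals in \eqref{disp}, uniformly in $w$.

The integrand of $K$ is $\frac14(1/E_++1/E_-)h$, with $h=4y^2/(\cE^2-\omega^2)$. By \eqref{convex} and $\cE^2-4y^2=2N_{11}$, we have $0\le1-h\le4E_+E_-/\cE^2$. Replacing $h$ by $1$ on the disc $k<3$ therefore costs at most the integral of $1/\cE$ over the disc, which is bounded. The exterior of the disc contributes $O(1)$. Hence
\begin{equation}
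K=\frac1{4\pi}\log\frac1\Delta+O(1)\,.
\end{equation}

The integrand of $I_{12}$ is $(\cos\theta_++\cos\theta_-)/(\cE^2-\omega^2)$. Its modulus is at most $\min(1,|x|/\Delta)/(x^2+y^2)$, so $I_{12}=O(\log(1/\Delta))$.

For $x^2+y^2<\Delta^2$, the integrand of $J$ is $[2\Delta(x^2+y^2+\Delta^2-w^2)]^{-1}$, up to a relative error $O((x^2+y^2)/\Delta^2)$. Outside this region it is at most $(1/E_++1/E_-)/(\xi_+^2+\xi_-^2)$, which integrates to $O(1/\Delta)$. Thus
\begin{equation}
J=\frac{\ell+O(1)}{8\pi\Delta Y_0},\qquad \ell=\log\frac{\Delta^2}{\Delta^2-w^2}\,.
\end{equation}

Equation \eqref{disp} gives $0\le K-w^2J\le\Delta^2I_{12}^2/K$, and the right side tends to zero. Solving for $\ell$ and restoring $\varepsilon_F$, we find
\begin{equation}
\label{weak}
\log\frac{\Delta}{2\Delta-\omega_q}=\frac{q\sqrt{4k_F^2-q^2}}{\Delta}\left[\log\frac{\varepsilon_F}\Delta+O(1)\right].
\end{equation}
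The prefactor is largest at $q=\sqrt2k_F$. At sufficiently weak coupling, $\omega_q$ is therefore larger there than at $q=k_F$ and at $q=\sqrt3k_F$. Since it also grows without bound at large $q$, the dispersion has a local maximum followed by a roton-like minimum. The differences between these three energies are exponentially small.

\section{Comparison with numerical calculations}
\label{comp}

Numerical spectra are computed with a finite broadening, and in them the mode appears to merge with the continuum on the BCS side \cite{Apostoli}. Equation \eqref{weak} explains why. The line is always present, but its separation from the edge soon falls below any fixed resolution.

In the spin channel, Eq.~\eqref{log} establishes, within dynamical BCS theory, the kinematic origin of the peak proposed in Ref.~\cite{Apostoli}. It shows that the height of the peak is infinite in the thermodynamic limit. Equation \eqref{ws} supplies the coefficient of the quadratic dispersion noticed in Ref.~\cite{Zhao}.

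Comparisons with AFQMC are made in imaginary time, through $F(q,\tau)=\int_0^\infty d\omega\,e^{-\tau\omega}S(q,\omega)$. Since $Z_q>0$, at large $\tau$ we have
\begin{equation}
F(q,\tau)=Z_qe^{-\omega_q\tau}+O(e^{-\omega_{th}\tau})\,.
\end{equation}
The momentum used in Ref.~\cite{Vitali} is $q=4k_F$, for which $e_m=8\varepsilon_F$. For the four couplings considered there, Eqs.~\eqref{main}, \eqref{eos} and \eqref{th} confine the asymptotic decay rate of the infinite system to the following intervals:
\begin{center}
\begin{tabular}{c|cccc}
$\log(k_Fa)$&$0$&$0.5$&$1$&$1.5$\\ \hline
$\omega_q/\varepsilon_F$&$(6,\,9.64)$&$(6,\,7.45)$&$(6,\,6.56)$&$(6,\,6.21)$
\end{tabular}
\end{center}
In the last three cases the line lies below the free molecule energy. By \eqref{largeq}, this shift does not disappear at higher momentum.

The agreement with experiment improves if the mean-field chemical potential is replaced by a more accurate one \cite{VanLoon}. Apart from the normalization $1/n$, we used $\varepsilon_F$ only as a name for $\mu+\varepsilon_b/2$. This combination equals $mc^2$, where $c$ is the sound velocity of the theory \cite{VanLoon}. For any equation of state combined with the gap equation \eqref{gap}, the mode is therefore unique, has positive weight, and obeys
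\begin{equation}
\label{general}
\left|\hbar\omega_q-\frac{\hbar^2q^2}{4m}\right|<2mc^2\,.
\end{equation}

\section{Conclusions}
\label{conc}

We have given an analytic treatment of the density and spin response of the 2D zero-range Fermi gas within dynamical BCS theory. The response functions reduce to single integrals on a curve of genus two. The spin structure factor is the one integral \eqref{Ss}, which extends Stern's formula to the superfluid. For $\mu>0$ and $q<q_0$ it diverges logarithmically along a line on which the density response stays finite.

Below the continuum the density response consists of exactly one line of positive weight. Throughout the crossover, and from the phonon regime to the molecular one, this line stays within $2\varepsilon_F$ of the free molecule dispersion, and no smaller constant is possible.

Processes outside the theory, such as phonon emission, can give the line a width, and they may wash out the exponentially small structures of the weak coupling limit. Whether the center of the corresponding resonance in the exact spectrum satisfies \eqref{general} remains open. AFQMC calculations and Bragg spectroscopy could both test it.

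\end{document}
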